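\documentclass[letterpaper]{article}
\usepackage[top=3cm,bottom=2.5cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\View}{\mathit{View}}

\title{Wait-free Search Trees and van Emde Boas Tries\\ with Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential ordered set of $n$ keys can be maintained in $O(\log n)$ steps per operation by a balanced search tree, and in $O(\log\log u)$ steps by a van Emde Boas trie if its keys come from $\{0,\dots,u-1\}$. The known bounds for lock-free and wait-free counterparts of these structures contain a term that can be linear in the number of processes, $N$.

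We reduce this term to a polylogarithmic one. We give deterministic, wait-free, linearizable ordered sets from read, write and single-word CAS. For keys that can only be compared, \textsc{Insert} and \textsc{Delete} take $O(\log n+\log^4 N)$ steps, and \textsc{Search}, \textsc{Predecessor} and \textsc{Successor} take $O(\log n+\log N)$ steps. For integer keys, the bounds are $O(\log\log u+\log^4 N)$ and $O(\log\log u+\log N)$. All bounds hold for each individual operation in the worst case.

The main tool is a wait-free method for merging two growing sorted sets, in which each process reads only polylogarithmically many keys.
\end{abstract}

\section{Introduction}

An \emph{ordered set} maintains a set $S$ of keys under the updates \textsc{Insert} and \textsc{Delete}, and answers the queries \textsc{Search}, \textsc{Predecessor} and \textsc{Successor}. Its sequential complexity is well understood. Balanced search trees take $O(\log n)$ steps per operation, where $n=|S|$, which is optimal for comparisons. For keys in $\{0,\dots,u-1\}$, the van Emde Boas trie~\cite{vEB77} takes $O(\log\log u)$ steps, which is optimal as a function of $u$ for words of $\Theta(\log u)$ bits~\cite{PT14}.

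Much less is known when $N$ asynchronous processes share the set. There is a lock-free balanced search tree with $O(\log n+c)$ amortized step complexity~\cite{BER14,Ko18}, where the contention $c$ can be as large as $N$. For integer keys, Ko~\cite{Ko24} gave a lock-free binary trie with constant-time \textsc{Search} and $O(c^2+\log u)$ amortized steps for the other operations. He conjectured that $\log u$ can be replaced by $\log\log u$. The wait-free trie of Fatourou and Ruppert~\cite{FR24} has no contention term, but its updates visit all $\log u$ levels.

For queues, Naderibeni and Ruppert~\cite{NR23} showed that linear dependence on $N$ can be avoided, and they listed search trees among the other structures that have it. The question is whether an ordered set can keep its optimal sequential cost and pay only a polylogarithmic price for concurrency.

\textbf{Our contribution:}
We show that it can, for both kinds of keys, without randomization or amortization.

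\begin{theorem}\label{thm:main}
There are deterministic, wait-free, linearizable implementations of an ordered set for $N$ processes, from read, write and single-word CAS, with the following worst-case step complexities.
\begin{enumerate}
\item[(a)] For keys that can only be copied and compared, updates take $O(\log n+\log^4N)$ steps and queries take $O(\log n+\log N)$ steps. Here $n$ is the largest size of $S$ during the operation.
\item[(b)] For keys in $\{0,\dots,u-1\}$, updates take $O(\log\log u+\log^4N)$ steps and queries take $O(\log\log u+\log N)$ steps.
\end{enumerate}
\end{theorem}

To our knowledge, no earlier comparison-based ordered set in this model has step complexity polylogarithmic in $n$ and sublinear in $N$, even amortized. For integer keys and $N=(\log u)^{\Theta(1)}$, part (b) gives $O((\log\log u)^4)$ steps, where the earlier bounds are $(\log u)^{\Omega(1)}$ under full contention.

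A known lower bound implies that some operation needs $\Omega(\log N)$ steps (see Section~\ref{sec:related}). Thus the overhead is optimal up to the exponent of the logarithm. We do not close that gap. Also, our bounds depend on $N$ rather than on the contention, and our \textsc{Search} does not take constant time. So part (b) is incomparable with Ko's conjectured bound: it is weaker when few of many processes are active, and its concurrency term is exponentially smaller when many are.

\textbf{Techniques:}
The usual way to avoid repeated CAS failures is to combine concurrent operations in a tournament tree~\cite{ADT95}. This is efficient when two batches of operations can be summed or concatenated. For an ordered set, they have to be \emph{merged}. No process has time to read both batches, and no process can wait for others to do their share. A binary trie escapes this difficulty because every key has a leaf reserved for it, but then the depth is $\log u$.

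We reserve places for keys as they arrive. A snapshot of the two sets being merged determines a balanced tree with a place for each of their keys. Any process can build its own path in this tree and carry its own key to the root. Keys that arrive after the snapshot fall between the reserved places and are handled recursively. A recursive instance is rebuilt from a new snapshot when it becomes half full, and this can destroy the progress of a slow process. However, the new snapshot must contain the key of that process, so its second attempt needs no recursion. This gives a wait-free \emph{sorted collection}, which is insert-only and has bounded capacity.

We then divide the execution into epochs of at most $N^4$ changes. The changes of an epoch, including deletions, are recorded in a sorted collection. During the next epoch, they are moved into a search tree or a van Emde Boas trie, with each update doing a small part of the work. The two costs add because the collection holds only $N^{O(1)}$ records.

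Section~\ref{sec:model} gives the model and Section~\ref{sec:related} discusses related work. Section~\ref{sec:coll} constructs the sorted collection. Section~\ref{sec:set} builds an ordered set from it and from a base structure that is updated in batches. Section~\ref{sec:base} gives the two base structures, and Section~\ref{sec:concl} concludes.

\section{Model}\label{sec:model}

There are $N\ge2$ asynchronous processes, numbered $0,\dots,N-1$, any of which may crash. A \emph{step} is a read, write or compare-and-swap (CAS) on one shared word. CAS$(r,a,b)$ replaces the value of $r$ by $b$ if it equals $a$, and reports whether it did. A word holds one key, one pointer, or an integer that is polynomially bounded in $N$ and the size of the set. A process keeps its local state between operations. A record of $O(1)$ words can be allocated in $O(1)$ steps. As in~\cite{FR24,NR23}, memory reclamation is left to a garbage collector, so an address is not reused while a pointer to it exists.

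An implementation is \emph{linearizable}~\cite{HW90} if, in every execution, all completed operations and some pending ones can be assigned points in their intervals so that performing them sequentially in that order gives the same responses. We specify the order of operations that share a point. It is \emph{wait-free} if every operation finishes in finitely many of its own steps.

The set $S$ is initially empty. An update returns \textsc{True} if it changes $S$ and \textsc{False} otherwise. For a set $A$, let $\pred_A(y)$ be its largest key below $y$, or $-\infty$, and let $\suc_A(y)$ be its smallest key above $y$, or $+\infty$. The \emph{neighbourhood} $\nb_A(y)$ consists of these two values and a bit saying whether $y\in A$. Each query returns one component of $\nb_S(y)$.

We use three standard tools.

\textbf{Immutable trees.}
Sorted sequences are stored in immutable AVL trees with subtree sizes, which we simply call \emph{trees}. On trees with at most $m$ elements, search, rank, selection, insertion, splitting and concatenation take $O(\log(m+2))$ steps and leave their arguments intact~\cite{BFS16,DSST89}. A node may also store a constant-size \emph{summary} of the sequence in its subtree, provided the summary of a concatenation can be computed from those of its parts in $O(1)$ steps. The summary of any prefix or suffix can then be found in $O(\log(m+2))$ steps.

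\textbf{Allocation on demand.}
A \emph{write-once} field is initially $\bot$ and is changed only by a CAS from $\bot$. A record with known initial contents can be kept behind a write-once pointer. A process that needs it and finds $\bot$ builds it, tries to install it, and uses whichever record was installed. We treat such a record as existing from the moment its initial contents are determined. In particular, an array of $m$ words, stored as a binary tree, can be created in $O(1)$ steps and accessed in $O(\log m)$ steps.

\textbf{Double refresh}~\cite{ADT95,Jay02}.
To \emph{refresh $Z$ with} an expression, a process reads $Z$, evaluates the expression, and stores the result in a new record. It then applies CAS to change $Z$ from the pointer it read to a pointer to this record. We identify $Z$ with the contents of the record it points to.

\begin{lemma}\label{lem:refresh}
Suppose $Z$ is changed only by refreshes.
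(a) Successful refreshes of $Z$ do not overlap.
(b) If a process refreshes $Z$ twice, some successful refresh of $Z$ lies entirely between the start of the first and the end of the second.
\end{lemma}
\begin{proof}
Since $Z$ never regains an old pointer, a refresh succeeds exactly when $Z$ does not change between its read and its CAS. This gives (a). If both refreshes in (b) fail, $Z$ changes during each. By (a), a refresh that changes $Z$ during the second starts after the change during the first.
\end{proof}

\section{Related Work}\label{sec:related}

Ellen, Fatourou, Helga and Ruppert~\cite{EFHR14} gave a lock-free search tree with amortized cost $O(h+c)$, where $h$ is its height. Ko~\cite{Ko18} obtained $O(\log n+c)$ for a version of the balanced tree of Brown, Ellen and Ruppert~\cite{BER14}. Wrench et al.~\cite{WSR26} recently added augmentation to that balanced tree, whose height bound is $O(\log n+c)$. In the wait-free trees of Kokorin et al.~\cite{Kok23}, an operation helps all operations queued ahead of it at a node. The universal construction for large objects of Fatourou, Kallimanis and Kanellou~\cite{FKK19} also has a term linear in $N$. For integer keys, the randomized SkipTrie of Oshman and Shavit~\cite{OS13} has expected amortized bounds that are doubly logarithmic in $u$ and linear in the contention.

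Step complexity polylogarithmic in $N$ is known for closed objects~\cite{CJT98}, $f$-arrays~\cite{Jay02}, fetch-and-increment~\cite{EW13} and queues~\cite{NR23}. The work closest to ours is that of Fatourou and Ruppert~\cite{FR24}. They apply double refresh along the paths of a static trie. In one variant, every trie node holds an immutable balanced tree formed by concatenating those of its children. We propagate items in the same way. What we add is a method for building and replacing the underlying tree when the keys are not known in advance.

Several other ingredients are borrowed. Our capacities double as in the logarithmic method~\cite{BS80}, and our epochs are a form of global rebuilding~\cite{Ove83}. Announcing operations so that they can be helped is due to Herlihy~\cite{Her91}. Sharing tasks among unreliable processes is the Write-All problem~\cite{KS92}, of which we need only an easy case. Recording the history of a key as alternating insertions and deletions follows Ko~\cite{Ko24}.

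Jayanti~\cite{Jay98} proved that detecting that all $N$ processes have taken a step requires $\Omega(\log N)$ steps by some process; see also~\cite{JTB19} for its use with CAS. An ordered set with more than $N$ possible keys solves this problem. Starting from $S=\{0,\dots,N-1\}$, each process $p$ performs \textsc{Delete}$(p)$ and then tests whether \textsc{Predecessor}$(N)=-\infty$. Attiya and Fouren~\cite{AF17} proved amortized $\Omega(c)$ lower bounds for several data structures. As observed in~\cite{NR23}, their argument applies only for $c=O(\log\log N)$, so it does not conflict with our results.

\section{Sorted Collection}\label{sec:coll}

\subsection{Specification}

An \emph{item} is a record with an immutable \emph{label} from a totally ordered set. Items with the same label are \emph{copies} of each other. A tree \emph{has} an item $\alpha$ if it contains a copy of $\alpha$, possibly $\alpha$ itself. We write $T\subseteq T'$ if every record in $T$ is also in $T'$.

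A \emph{sorted collection} of capacity $M\ge2$ has a \emph{content}, which is a tree of items with distinct labels and is initially empty. \textsc{Read} atomically returns a pointer to the content. The other operation is \textsc{Add}$(\alpha)$. As long as the items passed to \textsc{Add} have at most $M$ distinct labels, the following must hold.
\begin{enumerate}
\item[C1] No record ever leaves the content.
\item[C2] Every record in the content has been passed to \textsc{Add}.
\item[C3] When \textsc{Add}$(\alpha)$ returns, the content has $\alpha$.
\end{enumerate}

\begin{theorem}\label{thm:coll}
There is a sorted collection for which creation and \textsc{Read} take $O(1)$ steps and \textsc{Add} takes $O(\log N\log^3M)$ steps in the worst case.
\end{theorem}

\subsection{Our Sorted Collection Implementation}

All records described here are allocated on demand. The processes are the leaves of a binary \emph{tournament} of height $\lceil\log_2N\rceil$. Each node $z$ of the tournament has a tree, $z.\f{tree}$. The content of the collection is the tree of the root. The tree of a leaf is written only by its process.

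An internal node $z$ has a variable $z.\f{pair}$, which holds a \emph{pair} $\sigma=(L,R)$ of trees read from its two children. Initially both are empty. We say $\sigma$ \emph{has} $\alpha$ if $L$ or $R$ does. For an open interval $J$ of labels, let
\[ |\sigma|_J=|L\cap J|+|R\cap J|. \]
The two trees are merged by a \emph{box}, $z.\f{box}$, of level $\lfloor\log_2M\rfloor+2$ and interval $(-\infty,+\infty)$. We define $z.\f{tree}$ to be the tree of this box.

A box $X$ has a fixed level $i\ge0$, a fixed open interval $J$, and a variable $X.\f{tree}$, initially empty. If $i\ge1$, it also has the following fields.
\begin{itemize}
\item $X.\f{inner}$ is a box of level $i-1$ with the same interval.
\item $X.\f{guide}$ is write-once, and will hold a pair $\gamma=(L,R)$.
\item $X.\f{seed}$ is write-once, and will hold a tree.
\item $X.\f{root}$ is the root of the \emph{skeleton} of $X$. It exists once the guide and the seed are set.
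\end{itemize}
Each skeleton node has an open interval $I$, and the interval of the root is $J$. If $|\gamma|_I=0$, the node is a box of level $i-1$ with interval $I$, called a \emph{gap}. Otherwise the node is a \emph{fork}. Its \emph{pivot} is the median label of the larger of $L\cap I$ and $R\cap I$, with ties broken by a fixed rule. Its two children have the parts of $I$ strictly below and strictly above the pivot as their intervals.

A fork has a variable $\f{tree}$, initially $X.\f{seed}\cap I$. It also has a $\f{slot}$ for an item whose label is the pivot. If the seed contains such an item, the slot holds it permanently. Otherwise the slot is write-once.

\subsection{Algorithm Description and Pseudocode}

Figure~\ref{fig:coll} gives the algorithm. At each tournament node, a process obtains a pair $\sigma$ that has its item, and then enters the box. A box of level $i$ accepts a process if $|\sigma|_J<2^i$.

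If $|\sigma|_J<2^{i-1}$, the process uses the inner box and copies the result to $X.\f{tree}$. Otherwise it tries to make $\sigma$ the guide. Once there is a guide, the inner box is abandoned, and one value of its tree is saved as the seed. From then on, processes use the skeleton, and so do those that were interrupted in the inner box. An item that the guide has goes into a slot. Any other item goes into a gap.

\begin{figure}[tb]
\begin{algorithmic}[1]
\Procedure{Add}{$\alpha$} \Comment{by process $p$}
\State insert $\alpha$ into the tree of leaf $p$, unless this tree has $\alpha$
\For{each proper ancestor $z$ of leaf $p$, from bottom to top}
\State twice refresh $z.\f{pair}$ with $(z.\f{left}.\f{tree},\,z.\f{right}.\f{tree})$
\State $\sigma\gets z.\f{pair}$; \textsc{Enter}$(z.\f{box},\alpha,\sigma)$ \label{ln:top}
\EndFor
\EndProcedure
\Statex
\Procedure{Enter}{$X,\alpha,\sigma$} \Comment{$X$ has level $i$ and interval $J$}
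\If{$|\sigma|_J<2^{i-1}$}
\State \textsc{Enter}$(X.\f{inner},\alpha,\sigma)$ \label{ln:inner}
\State twice refresh $X.\f{tree}$ with \textsc{Source}$(X)$ \label{ln:copy1}
\If{$X.\f{guide}=\bot$} \Return \label{ln:early}
\EndIf
\Else
\State CAS$(X.\f{guide},\bot,\sigma)$ \label{ln:guide}
\EndIf
\State $v\gets\textsc{Skeleton}(X)$
\While{$v$ is a fork whose pivot is not the label of $\alpha$} \label{ln:descend}
\State $v\gets$ the child of $v$ whose interval contains the label of $\alpha$
\EndWhile
\If{$v$ is a fork} CAS$(v.\f{slot},\bot,\alpha)$ \label{ln:slot}
\Else{} \textsc{Enter}$(v,\alpha,\sigma)$ \label{ln:gap}
\EndIf
\For{each fork $w$ on the path from $v$ to $X.\f{root}$, inclusive, in this order}
\State twice refresh $w.\f{tree}$ with the concatenation of $w.\f{left}.\f{tree}$, $w.\f{slot}$, $w.\f{right}.\f{tree}$
\EndFor
\State twice refresh $X.\f{tree}$ with \textsc{Source}$(X)$ \label{ln:copy2}
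\EndProcedure
\Statex
\Procedure{Source}{$X$}
\State $T\gets X.\f{inner}.\f{tree}$
\If{$X.\f{guide}=\bot$} \Return $T$ \label{ln:src}
\EndIf
\State \Return $\textsc{Skeleton}(X).\f{tree}$
\EndProcedure
\Statex
\Procedure{Skeleton}{$X$} \Comment{called only after $X.\f{guide}$ is set}
\State $T\gets X.\f{inner}.\f{tree}$; CAS$(X.\f{seed},\bot,T)$
\State \Return $X.\f{root}$
\EndProcedure
\end{algorithmic}
\caption{The sorted collection. A slot containing $\bot$ contributes nothing to a concatenation.}
\label{fig:coll}
\end{figure}

\subsection{Proof of Correctness}

Fix an internal node $z$ of the tournament. For the next two lemmas, assume that the trees of its children only grow, have at most $M$ items each, and that one of them has $\alpha$ whenever \textsc{Add}$(\alpha)$ reaches $z$. By Lemma~\ref{lem:refresh}(a), the values of $z.\f{pair}$ form a chain: if $(L,R)$ precedes $(L',R')$, then $L\subseteq L'$ and $R\subseteq R'$.

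A call \textsc{Enter}$(X,\alpha,\sigma)$ on a box of level $i$ and interval $J$ is \emph{legal} if $\sigma$ is a value of $z.\f{pair}$ that has $\alpha$, the label of $\alpha$ is in $J$, and $|\sigma|_J<2^i$. No call on a box of level $0$ is legal.

\begin{lemma}\label{lem:legal}
Every call of \textsc{Enter} at $z$ is legal and directly makes at most one recursive call. If a box $X$ gets a guide, this guide has every item that is ever passed to $X.\f{inner}$.
\end{lemma}
\begin{proof}
On line~\ref{ln:top}, $\sigma$ has $\alpha$ by Lemma~\ref{lem:refresh}(b), and it has at most $2M<2^{\lfloor\log_2M\rfloor+2}$ items. So this call is legal. Now consider a legal call on $X$. By line~\ref{ln:guide}, a guide $\gamma$ of $X$ is a value of $z.\f{pair}$ with $|\gamma|_J\ge2^{i-1}$. Every pivot is a label in $\gamma$, and no gap contains a label in $\gamma$. Hence the loop on line~\ref{ln:descend} stops at a fork if and only if $\gamma$ has $\alpha$.

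Suppose $|\sigma|_J<2^{i-1}$. Then the call on line~\ref{ln:inner} is legal. If $X$ ever gets a guide $\gamma$, then $|\sigma|_J<|\gamma|_J$, so $\sigma$ precedes $\gamma$ in the chain. Thus $\gamma$ has $\alpha$, and line~\ref{ln:gap} is not executed.

Suppose line~\ref{ln:gap} is executed on a gap with interval $I$. Then $\sigma$ has $\alpha$ and $\gamma$ does not, so $\gamma$ precedes $\sigma$. Every item counted by $|\gamma|_J$ is also counted by $|\sigma|_J$ and lies outside $I$. Therefore
\[ |\sigma|_I\le|\sigma|_J-|\gamma|_J<2^i-2^{i-1}=2^{i-1}, \]
and this call is legal too.
\end{proof}

\begin{lemma}\label{lem:box}
For every box $X$ at $z$, the variable $X.\f{tree}$ holds a sorted tree with distinct labels and satisfies C1--C3, with calls of \textsc{Enter} on $X$ in place of \textsc{Add}.
\end{lemma}
\begin{proof}
We use induction on the level. A box of level $0$ is never entered and stays empty. Let $X$ have level $i\ge1$, so the lemma holds for its inner box and its gaps.

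We first consider the skeleton, if it exists. The seed consists of items passed to the inner box. By Lemma~\ref{lem:legal}, the guide has all of them, so none lies in the interval of a gap. Thus every skeleton node with interval $I$, whether fork or gap, starts with the tree $X.\f{seed}\cap I$. In particular, the initial tree of a fork is the concatenation of the initial values of its left tree, slot and right tree.

We claim that the tree of each fork only grows, and consists of items passed to $X$ with distinct labels in the interval of the fork. Use induction from the gaps upward. The three parts concatenated by a refresh lie in disjoint ranges, in increasing order, so the result is sorted. None of the three parts ever loses a record. The first successful refresh reads supersets of their initial values. By Lemma~\ref{lem:refresh}(a), each later one reads supersets of the values read by the previous one. This proves the claim.

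Every value of $X.\f{tree}$ after the first is copied from the inner box or from the root of the skeleton. This gives sortedness and C2. Call a successful refresh of $X.\f{tree}$ \emph{early} if its call of \textsc{Source} returns on line~\ref{ln:src}, and \emph{late} otherwise. Successful refreshes do not overlap and the guide is write-once, so all early ones precede all late ones. The values of each kind form an increasing sequence. An early value was read from the inner box before the guide was set, and the seed was read from it afterwards. So every early value is contained in the seed, which is contained in every late value. This gives C1.

For C3, suppose the call returns on line~\ref{ln:early}. By Lemma~\ref{lem:refresh}(b), a successful refresh lies within line~\ref{ln:copy1}. It is early, and it reads the inner tree after line~\ref{ln:inner}, when this tree has $\alpha$. Otherwise, after line~\ref{ln:slot} or~\ref{ln:gap}, there is a copy of $\alpha$ in the slot or the tree of $v$. Applying Lemma~\ref{lem:refresh}(b) at each fork on the path shows that the tree of the root has $\alpha$ before line~\ref{ln:copy2}. A successful refresh within that line is late, so it puts a copy of $\alpha$ in $X.\f{tree}$.
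\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coll}]
The tree of a leaf satisfies C1--C3 for the calls by its process. Lemma~\ref{lem:box} carries these properties from the children of a tournament node to the node itself. At each node, C2 bounds the size of the tree by $M$. Hence C1--C3 hold at the root. Creation and \textsc{Read} involve only $O(1)$ records.

Consider a fork with interval $I$ in a skeleton with guide $\gamma$. Its pivot is the median of at least $|\gamma|_I/2$ items, so the interval $I'$ of either child satisfies $|\gamma|_{I'}\le\frac34|\gamma|_I$. Thus skeletons have height $O(\log M)$. Computing $|\sigma|_J$, building a skeleton node, and performing a refresh each take $O(1)$ tree operations, or $O(\log M)$ steps. So a call of \textsc{Enter} takes $O(\log^2M)$ steps apart from recursion. By Lemma~\ref{lem:legal}, line~\ref{ln:top} leads to at most one call at each of $O(\log M)$ levels. It is executed $O(\log N)$ times.
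\end{proof}

\section{Wait-free Ordered Set}\label{sec:set}

\subsection{High-level Algorithm Description}

Let $B=N^4$. An execution is divided into epochs $0,1,2,\dots$, each with its own sorted collection of capacity $B$. The $j$th change to the key $x$ in an epoch is recorded by an item with label $(x,j)$. Labels are ordered lexicographically. For a set $A$ and a tree $V$ of items, let $A\oplus V$ be obtained from $A$ by reversing the membership of each key that has an odd number of items in $V$.

A shared variable $\View$ holds the record of the current epoch and a tree $V$ read from its collection. We say that $V$ and its labels are \emph{published} in this epoch. Let $D_e$ be the last tree published in epoch $e$, and define
\[ S_{-1}=\emptyset,\qquad D_{-1}=\emptyset,\qquad S_e=S_{e-1}\oplus D_{e-1}\quad(e\ge0). \]
During epoch $e$, the set represented is
\begin{equation}\label{eq:S}
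S=S_e\oplus V=(S_{e-1}\oplus D_{e-1})\oplus V.
\end{equation}
Each epoch starts with $V=\emptyset$, so starting an epoch does not change $S$.

The set $S_{e-1}$ is kept in a \emph{base structure}. A query looks in the base structure and then corrects the result using $D_{e-1}$ and $V$. Epoch $e$ also has a \emph{job}, which is to help every announced operation and to prepare the base structure for $S_e$. Each update does a constant number of units of this job. The epoch ends when the job is finished.

\subsection{Logs of Changes}

A tree $V$ is a \emph{log for $A$} if, for every key $x$, its labels with key $x$ are $(x,1),\dots,(x,m)$ for some $m\ge0$, and each of these items stores $\nb_A(x)$. The key $x$ is \emph{touched} if $m>0$. An item $(x,j)$ is an \emph{insertion} if $x\notin A$ and $j$ is odd, or if $x\in A$ and $j$ is even.

A query may have to skip many deleted keys of $A$. The stored neighbourhoods let it do so with only one search of $A$.

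\begin{lemma}\label{lem:apply}
With suitable summaries in the trees, there is a read-only procedure \textsc{Apply}$(V,y,r)$ that takes $O(\log(|V|+2))$ steps and returns $\nb_{A\oplus V}(y)$ whenever $V$ is a log for $A$ and $r=\nb_A(y)$.
\end{lemma}
\begin{proof}
Membership follows from $r$ and the number of items with key $y$. Let $W$ be the prefix of $V$ with keys below $y$. The predecessor is $\max\{a,b\}$, where $a$ is the largest key in $W$ whose last item is an insertion, and $b$ is the largest untouched key of $A$ below $y$. Each is $-\infty$ if there is no such key.

To find $a$, summarize a sequence by its first item, its last item, and the largest key $g$ of an insertion that is immediately followed in the sequence by an item with a different key. A concatenation creates only one new adjacent pair, so this summary can be maintained. Then $a$ is the key of the last item of $W$ if this item is an insertion, and is $g$ otherwise.

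To find $b$, consider the keys $x_1<\dots<x_k$ of $A$ for which the label $(x_i,1)$ occurs in a sequence. If $k>0$, let $s$ be the smallest index such that $x_s,\dots,x_k$ are consecutive in $A$, and call $(\pred_A(x_s),x_k)$ the \emph{last run} of the sequence. Suppose two sequences have last runs $(l_1,h_1)$ and $(l_2,h_2)$. If $l_2=h_1$, the second run covers all the keys $x_i$ of its sequence and continues the first, so their concatenation has last run $(l_1,h_2)$. Otherwise it has last run $(l_2,h_2)$. A sequence with $k=0$ has no effect. So the last run is also a summary.

Let $x=\pred_A(y)$, which is part of $r$. If $W$ has last run $(l,x)$ for some $l$, then all keys of $A$ strictly between $l$ and $y$ are touched and $l$ is not, so $b=l$. Otherwise $x$ is untouched or $-\infty$, so $b=x$.

The successor is found in the same way from the suffix with keys above $y$, using the smallest key whose last item is an insertion and the first run of consecutive keys of $A$.
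\end{proof}

\subsection{Detailed Algorithm and Pseudocode}\label{sec:detail}

\textbf{Epochs.}
The record $E$ of epoch $e$ contains its collection $E.\f{coll}$, the tree $E.\f{last}=D_{e-1}$, a word $E.\f{base}$ for the base structure, a flag $E.\f{finished}$, and arrays used by its job. It also contains $E.\f{id}$, a pointer to a new empty record, and the $\f{id}$ of the previous epoch. So a process can test whether one epoch immediately precedes another, and epoch numbers are needed only in the proof. Initially, $\View$ holds the record of epoch $0$ and the empty tree.

\textbf{Base structure.}
A base structure of \emph{cost} $t$, where $t$ may depend on the epoch, supplies the following.
\begin{itemize}
\item A read-only procedure \textsc{Lookup}$(E,y)$, which always takes $O(t)$ steps.
\item For each epoch, a sequence of $O(\log B)$ \emph{phases} with $O(B)$ \emph{tasks} in total, determined by $E.\f{last}$. A task always takes $O(t+\log B)$ steps.
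\item A procedure \textsc{NextBase}$(E)$, which is called only after $E.\f{finished}$ is set. It returns the $\f{base}$ field of the next epoch in $O(\log B)$ steps.
\end{itemize}
A task may be executed several times, concurrently, and even after its epoch has ended. We will guarantee the following.
\begin{enumerate}
\item[W] A task starts only after its epoch has begun and every task in the earlier phases of that epoch has been completed at least once. Every task of $E$ is completed at least once before $E.\f{finished}$ is set, and hence entirely within the epoch.
\end{enumerate}
In return, the base structure must guarantee the following for every epoch $e$, with record $E$.
\begin{enumerate}
\item[L] If W holds and $D_{e'}$ is a log for $S_{e'}$ for all $e'<e$, then every \textsc{Lookup}$(E,y)$ that lies entirely within epoch $e$ returns $\nb_{S_{e-1}}(y)$.
\end{enumerate}

\textbf{Operations.}
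Figure~\ref{fig:set} gives the algorithm. Process $p$ announces an operation by writing its record to $\f{Ann}[p]$. The processes that help it agree on a \emph{plan}, which is an immutable record. A plan is either an \emph{answer} or a pair $(E,\alpha)$, meaning that the label of $\alpha$ should be published in epoch $E$. If that epoch ends without publishing it, the plan is replaced. Several updates may plan the same label. They decide which of them made the change using a write-once field $\f{owner}$ in the copy that is in the collection.

\textbf{Jobs.}
The job of an epoch consists of one phase of $N$ helping tasks, followed by the phases of the base structure. Helping task $q$ reads $\f{Ann}[q]$ and, if it holds an operation $op$, calls \textsc{Try}$(op)$ twice. The tasks of each phase are divided into $N^2$ \emph{chunks}, whose sizes differ by at most one. Each chunk has an entry in the array $E.\f{state}$, initially \textsc{Free}.

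Each process runs \textsc{Worker} as a local coroutine, which is suspended between its updates. A \emph{unit} of a worker is one task, one access to $E.\f{state}$, or line~\ref{ln:finish}. The constant $\kappa$ on line~\ref{ln:units} is chosen after Lemma~\ref{lem:work}.

\begin{figure}[p]
\begin{algorithmic}[1]
\Procedure{Operation}{$\f{type},x$} \Comment{by process $p$}
\If{$\f{type}$ is \textsc{Insert} or \textsc{Delete}} \textsc{Work}()
\EndIf
\State $op\gets$ new record with this type and key, and $op.\f{plan}=\bot$
\State $\f{Ann}[p]\gets op$
\State call \textsc{Try}$(op)$ four times \label{ln:four}
\If{$op.\f{plan}$ is an answer} \Return this answer
\EndIf
\State $(E,\alpha)\gets op.\f{plan}$; $\beta\gets$ the copy of $\alpha$ in $E.\f{coll}.\textsc{Read}()$
\State \Return CAS$(\beta.\f{owner},\bot,p)$ \label{ln:owner}
\EndProcedure
\Statex
\Procedure{Try}{$op$} \Comment{$x$ is the key of $op$}
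\State $\pi\gets op.\f{plan}$
\State $(E,V)\gets\View$ \label{ln:view}
\If{$\pi=\bot$, or $\pi=(E',\alpha)$ where $E'$ immediately precedes $E$ and $E.\f{last}$ does not have $\alpha$} \label{ln:test}
\State $r_1\gets\textsc{Apply}(E.\f{last},x,\textsc{Lookup}(E,x))$; $r_2\gets\textsc{Apply}(V,x,r_1)$
\If{$op$ is a query} $\pi'\gets$ the answer given by $r_2$
\ElsIf{$op$ would not change the set, according to $r_2$} $\pi'\gets$ the answer \textsc{False}
\Else
\State $j\gets1+{}$the number of items in $V$ with key $x$
\State $\pi'\gets(E,\text{ a new item with label $(x,j)$ that stores $r_1$})$
\EndIf
\If{the epoch in $\View$ is still $E$} CAS$(op.\f{plan},\pi,\pi')$ \label{ln:install}
\EndIf
\If{$op.\f{plan}$ is a pair $(E'',\alpha'')$} \label{ln:reread}
\State $E''.\f{coll}.\textsc{Add}(\alpha'')$; twice refresh $\View$ with \textsc{NextView}
\EndIf
\EndProcedure
\Statex
\Procedure{NextView}{} \Comment{$(E,V)$ is the value of $\View$ read by this refresh}
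\If{not $E.\f{finished}$} \Return $(E,\,E.\f{coll}.\textsc{Read}())$
\EndIf
\State $E'\gets$ new epoch record following $E$, with $E'.\f{last}=V$ and $E'.\f{base}=\textsc{NextBase}(E)$
\State \Return $(E',\emptyset)$
\EndProcedure
\Statex
\Procedure{Work}{} \Comment{by process $p$}
\State $E\gets$ the epoch in $\View$
\If{$p$ has not started a worker for $E$} discard its old worker and start \textsc{Worker}$(E)$
\EndIf
\State run the worker for $\kappa$ units, or until it terminates \label{ln:units}
\EndProcedure
\Statex
\Procedure{Worker}{$E$}
\For{each phase of the job of $E$, in order}
\For{each chunk $k$ of the phase} \label{ln:pass1}
\If{CAS$(E.\f{state}[k],\textsc{Free},\textsc{Taken})$} do all tasks of $k$; $E.\f{state}[k]\gets\textsc{Done}$
\EndIf
\EndFor
\For{each chunk $k$ of the phase} \label{ln:pass2}
\If{$E.\f{state}[k]\ne\textsc{Done}$} do all tasks of $k$
\EndIf
\EndFor
\EndFor
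\State $E.\f{finished}\gets\textsc{True}$; twice refresh $\View$ with \textsc{NextView} \label{ln:finish}
\EndProcedure
\end{algorithmic}
\caption{The wait-free ordered set.}
\label{fig:set}
\end{figure}

\subsection{Progress}

Until Lemma~\ref{lem:capacity}, we consider executions in which no collection exceeds its capacity. That lemma shows that every execution has this property.

\begin{lemma}\label{lem:view}
(a) The trees published in an epoch form an increasing sequence.
(b) Suppose a process refreshes $\View$ twice after completing $E.\f{coll}.\textsc{Add}(\alpha)$. Afterwards, the label of $\alpha$ has been published in $E$, or $E$ has ended.
(c) When a worker terminates, its epoch has ended.
\end{lemma}
\begin{proof}
Part (a) follows from C1 and Lemma~\ref{lem:refresh}(a). In (b) and (c), the epoch $E$ has begun before the two refreshes, and Lemma~\ref{lem:refresh}(b) gives a successful refresh within them. If it reads a later epoch, or finds $E.\f{finished}$ set, then $E$ has ended once it is complete. In (c), one of these must happen. In (b), the only other possibility is that it publishes the content of $E.\f{coll}$, which has $\alpha$ by C3.
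\end{proof}

\begin{lemma}\label{lem:work}
Property W holds. The workers of an epoch perform at most $\lambda B$ units in total, for a constant $\lambda$ that does not depend on $\kappa$.
\end{lemma}
\begin{proof}
A worker leaves a phase only after it has, for each chunk, either completed the chunk or seen it marked \textsc{Done}. This gives W.

Consider a phase with $T$ tasks. There are at most $N$ workers, and they access $E.\f{state}$ a total of $O(N^3)$ times. The loop on line~\ref{ln:pass1} executes each task at most once over all workers. When a worker leaves this loop, no chunk is \textsc{Free}. At most $N$ are \textsc{Taken}, since each worker holds at most one. So the worker executes at most $N(T/N^2+1)$ tasks in the loop on line~\ref{ln:pass2}. The phase therefore accounts for $2T+O(N^3)$ units. The total over all phases is $O(B+N^3\log B)=O(B)$.
\end{proof}

We set $\kappa=\lceil2\lambda\rceil$. An operation is \emph{settled} if its plan is an answer, or is $(E,\alpha)$ and the label of $\alpha$ has been published in $E$.

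By line~\ref{ln:test} and Lemma~\ref{lem:view}(a), a plan is replaced only if it is $(E,\alpha)$ and $E$ ended without publishing the label of $\alpha$. Its replacement is computed in the next epoch. Thus the plan of a settled operation never changes, and the successive plans of an operation come from strictly increasing epochs.

\begin{lemma}\label{lem:settle}
For every epoch $e$, the following hold.
\begin{enumerate}
\item[(a)] If a process performs two consecutive calls of \textsc{Try}$(op)$ entirely within epoch $e$, then $op$ is settled afterwards.
\item[(b)] An operation that completes line~\ref{ln:four} in epoch $e$ is settled by then.
\item[(c)] If epoch $e$ ends, every operation announced before it began is settled before it ends.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume all three statements for earlier epochs.

(a) Suppose $op$ is not settled afterwards, so it is unsettled throughout both calls. If its plan comes from epoch $e'$, then $op$ was announced before epoch $e'+1$ began. By (c) for epoch $e'+1$, we cannot have $e'\le e-2$. So, during the calls, the plan is $\bot$, a pair from epoch $e-1$, or a pair from epoch $e$. It can only move forward in this list.

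If a call reads a plan of one of the first two kinds, it passes the tests on lines~\ref{ln:test} and~\ref{ln:install}. Whether or not its CAS succeeds, the plan has then moved forward. Hence the second call reads a pair from epoch $e$ on line~\ref{ln:reread}. By Lemma~\ref{lem:view}(b), its label is published by the end of the call. This is a contradiction.

(b) If the first two calls or the last two calls lie within a single epoch, apply (a). Otherwise the epoch changes at least twice. Then some epoch before $e$ begins after the announcement and ends before line~\ref{ln:four} is complete, so (c) applies.

(c) Let $op$ belong to process $q$. By W, helping task $q$ is executed entirely within epoch $e$. If it finds $op$ in $\f{Ann}[q]$, apply (a). Otherwise $q$ has already announced a later operation, and (b) applies.
\end{proof}

\begin{lemma}\label{lem:capacity}
For each epoch $E$, at most $B$ plans of the form $(E,\alpha)$ are installed. Consequently, no collection exceeds its capacity.
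\end{lemma}
\begin{proof}
Suppose not, and stop the execution at the first step after which some epoch $E$ has $B+1$ such plans. Only items of installed plans are passed to \textsc{Add}, so no collection has yet exceeded its capacity, and the preceding lemmas apply.

The plans belong to $B+1$ different updates. When such a plan is installed, $E$ has begun and the update is unsettled. By Lemma~\ref{lem:settle}(b), it has not returned. So those updates that were invoked before $E$ began were active when it began, and there are at most $N$ of them.

Each of the others was announced before $E$ ended, because its plan was computed from a read of $\View$ in $E$. So its call of \textsc{Work} lies entirely within $E$. By Lemma~\ref{lem:view}(c), this call performs $\kappa$ units for $E$. By Lemma~\ref{lem:work}, there are at most $\lambda B/\kappa\le B/2$ such calls. Since $N+B/2\le B$, we have a contradiction.
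\end{proof}

\subsection{Linearizability}

\begin{lemma}\label{lem:sound}
Every tree published in epoch $e$ is a log for $S_e$. If a call of \textsc{Try} reads $(E,V)$ on line~\ref{ln:view} in epoch $e$ and reaches the CAS on line~\ref{ln:install}, then $r_1=\nb_{S_e}(x)$ and $r_2=\nb_{S_e\oplus V}(x)$.
\end{lemma}
\begin{proof}
We use induction on $e$. The test on line~\ref{ln:install} shows that the \textsc{Lookup} lay entirely within epoch $e$. By L, it returned $\nb_{S_{e-1}}(x)$. Since $D_{e-1}$ is a log for $S_{e-1}$, Lemma~\ref{lem:apply} gives $r_1=\nb_{S_e}(x)$. By C2, every published item therefore stores the correct neighbourhood.

Consider the trees of the epoch in order of publication. An item with label $(x,j)$ in one of them was created from an earlier one with $j-1$ items for $x$. Inductively, their labels are $(x,1),\dots,(x,j-1)$. By Lemma~\ref{lem:view}(a), they are still present. So each published tree is a log for $S_e$, and Lemma~\ref{lem:apply} gives the value of $r_2$.
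\end{proof}

\begin{lemma}\label{lem:lin}
The implementation is linearizable.
\end{lemma}
\begin{proof}
We linearize the operations that become settled. By Lemma~\ref{lem:settle}(b), these include all completed operations. For each, consider its final plan and the read on line~\ref{ln:view} from which this plan was computed. This read follows the announcement of the operation and precedes its response.

If the plan is an answer, linearize the operation at this read. By Lemma~\ref{lem:sound}, the answer is correct for the set $S$ defined by~(\ref{eq:S}), and the operation does not change $S$.

If the plan is $(E,\alpha)$, linearize the operation at the CAS on $\View$ that first publishes the label of $\alpha$ in $E$. This CAS follows the read, because the tree that was read did not have $\alpha$. It precedes the response, because the operation is settled before it returns. All operations with the same epoch and label that reach line~\ref{ln:owner} use the same record $\beta$, by C1. Among operations with this epoch and label, put first the one whose CAS on $\beta.\f{owner}$ succeeds. If there is none, then none of them returns, and any order will do. Operations on different keys may be ordered arbitrarily.

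It remains to check that these operations account for the changes to $S$. The set changes only when new labels are published. Suppose a CAS publishes the new label $(x,j)$. If $j>1$, then $(x,j-1)$ was published before this item was created. So the CAS publishes only one new label with key $x$, and it reverses the membership of $x$. By C2, the item belongs to an installed plan, which is never replaced. Hence at least one update with key $x$ is linearized here.

Every such update was planned from a tree with $j-1$ items for $x$. So it is an \textsc{Insert} if $x\notin S$ just before the CAS, and a \textsc{Delete} otherwise. In the sequential order, the first one makes the change and returns \textsc{True}, and the others return \textsc{False}. These are the responses given on line~\ref{ln:owner}.
\end{proof}

\subsection{Worst-case Analysis}

\begin{theorem}\label{thm:set}
Given a base structure, Figure~\ref{fig:set} is a wait-free, linearizable ordered set. A query takes $O(t+\log N)$ steps and an update takes $O(t+\log^4N)$ steps, where $t$ is the largest cost of the base structure in an epoch that overlaps the operation.
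\end{theorem}
\begin{proof}
Linearizability is Lemma~\ref{lem:lin}. Logs have at most $B$ items, and $\log B=O(\log N)$. So \textsc{Try} takes $O(t+\log N)$ steps apart from \textsc{Add}, which takes $O(\log^4N)$ steps by Theorem~\ref{thm:coll}. The plan of a query is always an answer, so its four calls of \textsc{Try} never call \textsc{Add}. An update performs four calls of \textsc{Try}, at most one further search in a tree of size at most $B$, and at most $\kappa$ units. Each unit takes $O(t+\log^4N)$ steps.
\end{proof}

\section{Base Structures}\label{sec:base}

We now give two base structures with the properties listed in Section~\ref{sec:detail}. When describing epoch $e$, we write $A=S_{e-1}$, $A'=S_e$ and $D=D_{e-1}$. The keys of the items in $D$ are $x_1\le\dots\le x_m$, where $m\le B$. Each $x_i$ can be found by selection in $O(\log B)$ steps.

\subsection{Search Tree}

The field $E.\f{base}$ points to an immutable tree for $A$, and \textsc{Lookup} searches this tree. The job builds a tree for $A'$ by splitting and concatenation.

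Let $x_0=-\infty$ and $x_{m+1}=+\infty$. In the first phase, task $i\in\{0,\dots,m\}$ builds a tree for $A'\cap(x_i,x_{i+1}]$. If $x_i=x_{i+1}$, this tree is empty. Otherwise the task obtains $A\cap(x_i,x_{i+1})$ by two splits. No key in this open interval is touched, so it only remains to append $x_{i+1}$ if it is in $A'$. This is decided by \textsc{Lookup} and \textsc{Apply}.

Pad the list of results with empty trees until its length is a power of two. Each later phase halves the list, using one task to concatenate each consecutive pair. Every task stores its result in a write-once array entry of $E$, and \textsc{NextBase} returns the last result.

There are $O(\log B)$ phases and $O(B)$ tasks. By W, the inputs of a task are available when it starts. All executions of a task produce trees for the same set, so it does not matter which one is stored. Thus the last result represents $A'$, and L follows by induction on the epoch.

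\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
This base structure has cost $t=O(\log(|A|+B))$. By~(\ref{eq:S}), $|A|\le|S|+2B$ throughout the epoch. So $t=O(\log n+\log N)$ in Theorem~\ref{thm:set}.
\end{proof}

Here \textsc{Lookup} stays correct after its epoch ends. So a single read of $\View$ gives a snapshot of $S$, and queries can be performed on it without announcing themselves or writing to shared memory.

\subsection{Van Emde Boas Trie}

We use a flat form of the van Emde Boas trie, in which the location of a key depends only on its neighbours. It combines binary search on the depth~\cite{vEB77,Wil83} with the rule that an extreme key is not stored again at the next level of recursion. A related choice of depths is used in z-fast tries~\cite{BBV10}.

\textbf{The tables.}
Assume $u\ge4$, and view keys as strings of $b=\lceil\log_2u\rceil$ bits. A \emph{node} is a string of length at most $b$. Let $x|_\ell$ be the prefix of $x$ of length $\ell$. For $\ell\ge1$, let $\ell^-$ be $\ell$ with its least significant 1 bit cleared. For a node $v$ of length $\ell\ge1$, let $\up(v)=v|_{\ell^-}$. Let $\max_A(v)$ be the largest key of $A$ with prefix $v$, or $\bot$ if there is none. Define
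\[
\f{Max}_A[v]=\begin{cases}
\max_A(v)&\text{if $v$ is empty or }\max_A(v)\ne\max_A(\up(v)),\\
\bot&\text{otherwise.}
\end{cases}
\]
Define $\min_A$ and $\f{Min}_A$ symmetrically. The tables have $O(u)$ entries.

\begin{lemma}\label{lem:lookup}
The neighbourhood $\nb_A(y)$ can be computed by reading $O(\log b)$ entries of these tables. The bound on the number of reads holds even if the entries are arbitrary.
\end{lemma}
\begin{proof}
If $\max_A(\up(v))$ is a key with prefix $v$, it equals $\max_A(v)$. Otherwise $\max_A(v)=\f{Max}_A[v]$. So one read takes us from $\max_A(\up(v))$ to $\max_A(v)$, and $O(\log b)$ reads give $\max_A(v)$ for any $v$. The same holds for minima. Taking $v=y$ decides membership.

Call $\ell$ \emph{good} if $\min_A(y|_\ell)$ is a key below $y$. The good lengths form an initial segment of $\{0,\dots,b-1\}$. If $0$ is not good, the predecessor is $-\infty$. Otherwise start with $\ell=0$. For $k=\lfloor\log_2b\rfloor,\dots,0$, replace $\ell$ by $\ell+2^k$ if this is less than $b$ and good. Since $(\ell+2^k)^-=\ell$, each test takes one read. The final $\ell$ is the largest good length. The predecessor agrees with $y$ on the first $\ell$ bits and has a $0$ where $y$ next has a $1$. So it is $\max_A(y|_\ell\,0)$. The successor is symmetric.
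\end{proof}

We describe how to update $\f{Max}$. The same tasks update $\f{Min}$ symmetrically. Let $C_A(x)=\{v:\f{Max}_A[v]=x\}$. Let $K$ be the set of all keys of the form $x_i$ or $\pred_A(x_i)$, for $1\le i\le m$.

\begin{lemma}\label{lem:cells}
The set $C_A(x)$ has $O(\log b)$ nodes and is determined by $x$ and $\nb_A(x)$. If $x\notin K$, then $C_A(x)=C_{A'}(x)$.
\end{lemma}
\begin{proof}
If $x\notin A$, then $C_A(x)$ is empty. If $x=\max A$, it consists of the empty string. Otherwise let $d$ be one more than the length of the longest common prefix of $x$ and $\suc_A(x)$. Then $\max_A(x|_\ell)=x$ exactly when $\ell\ge d$, so
\[ C_A(x)=\{x|_\ell:\ \ell^-<d\le\ell\le b\}. \]
If the least significant 1 bit of such an $\ell$ has value $2^k$, then $\ell$ is the unique multiple of $2^k$ in $[d,d+2^k)$. This proves the first statement.

Let $x\notin K$. Then $x$ is untouched, so it is in both $A$ and $A'$ or in neither. Suppose it is in both and has different successors in them. The smaller successor $x'$ belongs to exactly one of the two sets, so it is touched. No key of $A$ lies strictly between $x$ and $x'$. Thus $x=\pred_A(x')\in K$, a contradiction.
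\end{proof}

\textbf{Shared representation.}
Lookups must see $\f{Max}_A$ while the job writes $\f{Max}_{A'}$. As in software transactional memory~\cite{HLMS03}, we keep an old and a new value together. Each node $v$ has a \emph{cell}, which points to an immutable record $(\f{id},\f{old},\f{new})$, initially $(\bot,\bot,\bot)$. The cell is \emph{stamped} by $E$ if the $\f{id}$ in its record is $E.\f{id}$. \textsc{Lookup}$(E,y)$ follows Lemma~\ref{lem:lookup}, using $\f{old}$ for cells stamped by $E$ and $\f{new}$ for all others. The field $E.\f{base}$ is not needed. Cells are changed by the following procedure.

\medskip
\begin{algorithmic}
\Procedure{Put}{$E,v,a$}
\State $r\gets\f{cell}[v]$
\If{$r.\f{id}\ne E.\f{id}$ and the epoch in $\View$ is still $E$}
\State CAS$(\f{cell}[v],\,r,\text{ a new record }(E.\f{id},r.\f{new},a))$
\EndIf
\EndProcedure
\end{algorithmic}
\medskip

There are two phases of $m$ tasks each. In both, task $i$ handles the key $x=x_i$ and, if it exists, the key $x=\pred_A(x_i)$. It computes $\nb_A(x)$ by \textsc{Lookup} and $\nb_{A'}(x)$ by \textsc{Apply}. In the first phase, it calls \textsc{Put}$(E,v,x)$ for every $v\in C_{A'}(x)$. In the second, it calls \textsc{Put}$(E,v,\bot)$ for every $v\in C_A(x)$. Whatever values it reads, a task takes $O(\log b+\log B)$ steps.

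\begin{lemma}\label{lem:veb}
This base structure satisfies L.
\end{lemma}
\begin{proof}
We prove the following invariant by induction on $e$. When epoch $e$ begins, the $\f{new}$ field of each cell $v$ is $\f{Max}_{S_{e-1}}[v]$, and no \textsc{Put} of an earlier epoch changes a cell from then on. This is true for $e=0$.

Assume it for $e$, and let $E$ be the record of this epoch. During the epoch, a cell changes at most once, because every CAS expects a record that is not stamped by $E$. The change copies $\f{new}$ to $\f{old}$. So a \textsc{Lookup} within the epoch sees the tables for $A$ and is correct. This is the conclusion of L for $e$.

Now suppose the epoch ends. A \textsc{Put} that reaches its CAS has seen that $E$ is still current. So its arguments were computed within the epoch and are correct. A \textsc{Put} that lies entirely within the epoch leaves its cell stamped, whether or not it changes the cell itself. By W, all cells in the sets $C_{A'}(x)$, for $x\in K$, are stamped before the second phase starts. All cells in the sets $C_A(x)$, for $x\in K$, are stamped before the epoch ends. There are three cases for a cell $v$.
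\begin{itemize}
\item It is stamped in the first phase. Then its $\f{new}$ field is a key $x$ with $v\in C_{A'}(x)$, which is $\f{Max}_{A'}[v]$.
\item It is stamped in the second phase. Then its $\f{new}$ field is $\bot$, and $v\in C_A(x)$ for some $x\in K$. Suppose $\f{Max}_{A'}[v]$ were a key $x'$. Since the first phase did not stamp $v$, we have $x'\notin K$. Lemma~\ref{lem:cells} then gives $v\in C_A(x')$, so $x'=x$, a contradiction.
\item It is not stamped. Then neither $\f{Max}_A[v]$ nor $\f{Max}_{A'}[v]$ is in $K$. By Lemma~\ref{lem:cells}, if either is a key, they are equal. Otherwise both are $\bot$.
\end{itemize}
In each case, the $\f{new}$ field is $\f{Max}_{A'}[v]$ when the epoch ends.

Finally, consider a CAS by a \textsc{Put} of $E$ that is delayed past the end of the epoch. Its arguments are correct, so its cell has already been stamped by $E$. The record it expects was not stamped by $E$ and was read during the epoch, so it has been replaced. A cell never regains an old record, so the CAS fails.
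\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemmas~\ref{lem:lookup}--\ref{lem:veb}, this is a base structure of cost $t=O(\log b)=O(\log\log u)$. Apply Theorem~\ref{thm:set}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Balanced search trees and van Emde Boas tries can both be made wait-free, using single-word CAS, at an additive worst-case cost of $O(\log^4N)$ steps per update and $O(\log N)$ steps per query.

The four logarithmic factors all arise in the sorted collection. They come from the tournament, the levels of boxes, the height of a skeleton, and the cost of a tree operation. Everything else adds only $O(\log N)$ steps. So a sorted collection with $O(\log N+\log M)$ steps per \textsc{Add} would match the $\Omega(\log N)$ lower bound for both kinds of keys. It is also open whether the constant-time \textsc{Search} of Ko's trie is compatible with polylogarithmic overhead for the other operations.

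\end{document}
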